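\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\HL}{\mathrm{HLip}}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}

\begin{document}
\title{\textbf{A short proof of the distance formulas for Bekoll\'e-Bonami weights.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $e^f$ be a weight of bounded hyperbolic oscillation on the unit disc. Limani and Nicolau proved that the distance from $f$ to the bounded functions, in both the hyperbolic Lipschitz and the $\BMO$ seminorm, is comparable to the infimum of those $t>0$ for which $e^{f/t}$ is a Bekoll\'e-Bonami weight. We give a short elementary proof with the same constants, which are sharp in the Lipschitz case. One explicit formula provides the approximant for both seminorms. The proof uses neither the Bergman projection, the Garnett-Jones theorem, the John-Nirenberg inequality, nor any maximal function. We also simplify their counter-example on the closure of $H^\infty$ in the Bloch space.
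\end{abstract}

\section{Introduction.}

Let $\D$ be the unit disc, and let $m$ and $A$ be arc length on $\partial\D$ and area on $\D$, both normalized to have mass one. A classical theorem says that the distance in $\BMO(\partial\D)$ from a real function $f$ to $L^\infty(\partial\D)$ is comparable to the infimum of those $t>0$ for which $e^{f/t}$ is a Muckenhoupt $A_2$-weight. See Chapter VI of \cite{Gar}, and the paper of Garnett and Jones \cite{GaJo} for $\R^d$. Limani and Nicolau \cite{LiNi} found a counterpart for weights on $\D$. Our purpose is to show that it follows directly from the definitions, which we now recall.

We write $f_E$ for the mean of $f$ over $E\subset\D$ with respect to $A$. The Carleson square over an arc $I\subset\partial\D$ is
\[
Q_I=\{z\in\D\setminus\{0\}: z/|z|\in I,\ 1-|z|<m(I)\}.
\]
A positive integrable function $w$ on $\D$ is a $B_2$-weight if
\[
[w]=\sup_{I}\; w_{Q_I}\,(w^{-1})_{Q_I}<\infty .
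\]
Bekoll\'e and Bonami \cite{BeBo} showed that this condition characterizes the boundedness of the Bergman projection on $L^2(\D,w\,dA)$. The hyperbolic metric is\footnote{The defining formula in the arXiv version of \cite{LiNi} has $|\phi_z(\z)|^2$ in place of $|\phi_z(\z)|$. This is a misprint: the length element used there is $|dz|/(1-|z|^2)$, as here.}
\[
\beta(z,\z)=\frac12\log\frac{1+|\phi_z(\z)|}{1-|\phi_z(\z)|},\qquad \phi_z(\z)=\frac{z-\z}{1-\bar z\z}.
\]
For measurable $f:\D\to\R$, the weight $e^f$ has \textbf{bounded hyperbolic oscillation} if
\begin{equation}\label{BHO}
|f(z)-f(\z)|\le C(f)\,(1+\beta(z,\z)),\qquad z,\z\in\D .
\end{equation}
For the theory of such weights, see \cite{APR} and \cite{DLP}. We shall use the two seminorms
\[
\|v\|_{\HL}=\sup_{z\ne\z}\frac{|v(z)-v(\z)|}{\beta(z,\z)},\qquad
\|v\|_{\BMO}=\sup_{E}\frac1{A(E)}\int_E|v-v_E|\,dA,
\]
where $E=D\cap\D$ and $D$ runs over the Euclidean discs with centre in $\D$. With $L^\infty(\D)$ consisting of real functions, we set
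\begin{gather*}
d_{\HL}(f)=\inf_{h\in L^\infty(\D)}\|f-h\|_{\HL},\qquad
d_{\BMO}(f)=\inf_{h\in L^\infty(\D)}\|f-h\|_{\BMO},\\
\gamma(f)=\inf\{t>0: e^{f/t}\in B_2\}.
\end{gather*}
The main result of \cite{LiNi}, Theorem 1.1 there, reads as follows.

\begin{thm}\label{T1}
Let $f:\D\to\R$ be such that $e^f$ has bounded hyperbolic oscillation.
\begin{itemize}
\item[(i)] We have $2\gamma(f)\le d_{\HL}(f)\le 4\gamma(f)$.
\item[(ii)] There is an absolute constant $C>0$ such that
\[
C^{-1}\gamma(f)\le d_{\BMO}(f)\le C\gamma(f).
\]
\end{itemize}
\end{thm}

\noindent In \cite{LiNi}, the upper bound in (i) rests on the Bekoll\'e-Bonami theorem, followed by a Lipschitz extension from a hyperbolic net. Part (ii) is proved separately, by means of the John-Nirenberg inequality, a reflection across $\partial\D$ and the Garnett-Jones theorem. Another route to the upper bound in (ii) is to combine the factorization theorem of Dayan, Llinares and Perfekt \cite{DLP} with the method of Coifman and Rochberg \cite{CoRo}. The corresponding argument on $\R^d$ is outlined in the introduction of \cite{NiSi}. That route requires the weighted maximal theorem and the iteration of Rubio de Francia.

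Two observations make all of this unnecessary. First, the $B_2$ condition on a single Carleson square already bounds $f(z)-f(\z)$ by $4t\beta(z,\z)$ plus a constant. Second, the distances $d_{\HL}$ and $d_{\BMO}$ can be compared directly, so that (ii) is a consequence of (i). The approximant is explicit: if $e^{f/t}\in B_2$, then
\[
v(z)=\inf_{\z\in\D}\{f(\z)+4t\beta(z,\z)\}
\]
differs from $f$ by a bounded function, and $\|v\|_{\HL}\le4t$, $\|v\|_{\BMO}\le Ct$.

The individual devices are old. The formula for $v$ is McShane's \cite{Mc}, whose extension theorem is also used in \cite{LiNi}. Comparing the means of a $\BMO$ function along a chain of Whitney cubes or discs is a standard technique, see Jones \cite{Jo}, and splitting off the local hyperbolic mean is familiar from the theory of $\BMO$ in the Bergman metric \cite{BBCZ}. Lemma \ref{Lexp} below is an elementary case of the exponential integrability of hyperbolic-type metrics, see \cite{SmSt}. Our proof of the lower bound in (i) is essentially that of Lemma 2.3 in \cite{LiNi}.

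The same argument yields Corollary 1.2 of \cite{LiNi}.

\begin{cor}\label{C1}
If $e^f$ has bounded hyperbolic oscillation, the following are equivalent:
\begin{itemize}
\item[(i)] $e^{\lambda f}\in B_2$ for every $\lambda>0$.
\item[(ii)] $d_{\HL}(f)=0$.
\item[(iii)] $d_{\BMO}(f)=0$.
\item[(iv)] For each $\e>0$ there is $C(\e)>0$ with
\begin{equation}\label{sub}
|f(z)-f(\z)|\le C(\e)+\e\beta(z,\z),\qquad z,\z\in\D.
\end{equation}
\end{itemize}
\end{cor}

\noindent The Bloch space $\B$ consists of the analytic functions $g$ on $\D$ for which $\|g\|_\B=\sup_{z\in\D}(1-|z|^2)|g'(z)|$ is finite. This seminorm equals $\|g\|_{\HL}$. Every function in the closure of $H^\infty$ in $\B$ satisfies \eqref{sub}. The problem of describing this closure was raised in \cite{ACP}, and a solution is given in the recent preprint \cite{HuZh}. Theorem 1.4 of \cite{LiNi} states that \eqref{sub} does not even imply membership in the closure of $H^p\cap\B$, where $H^p$ is the Hardy space. The proof there uses very lacunary series and the description of that closure from \cite{MoNi} and \cite{GMP}. We treat one of these series by a direct computation.

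\begin{thm}\label{T2}
The function $g(z)=\sum_{k\ge1}z^{2^{k^2}}$ belongs to $\B$ and satisfies
\begin{equation}\label{root}
|g(z)-g(\z)|\le C\bigl(1+\sqrt{\beta(z,\z)}\,\bigr),\qquad z,\z\in\D,
\end{equation}
and hence \eqref{sub}. However, $\|g-h\|_\B\ge1/e$ for all $h\in H^p\cap\B$ and all $0<p\le\infty$.
\end{thm}

\noindent Section 2 contains two lemmas, and Section 3 the proofs of Theorem \ref{T1} and Corollary \ref{C1}. Bloch functions are treated in Section 4, which is not needed for Theorem \ref{T1}. Constants denoted by $C$ are absolute, and any dependence on parameters is shown in parentheses.

\section{Preliminary Results.}

We first recall some elementary geometry, see Chapter I of \cite{Gar}. We have
\begin{equation}\label{cosh}
\cosh^2\beta(z,\z)=\frac{|1-\bar z\z|^2}{(1-|z|^2)(1-|\z|^2)}
=1+\frac{|z-\z|^2}{(1-|z|^2)(1-|\z|^2)},
\end{equation}
and $\cosh\beta\le e^\beta\le2\cosh\beta$. The hyperbolic discs
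\[
\Delta_z=\{\z:\beta(z,\z)<1\},\qquad \Delta_z^*=\{\z:\beta(z,\z)<2\}
\]
are Euclidean discs contained in $\D$, with radii comparable to $1-|z|^2$. If $\beta(z,\z)\le1$, then $\Delta_\z\subset\Delta_z^*$ and $\Delta_z\subset\Delta_\z^*$, so these four discs have comparable areas. Finally, $Q_I$ has diameter less than $8m(I)$, and $m(I)^2\le A(Q_I)\le2m(I)^2$.

Our first lemma produces the approximants.

\begin{lemma}\label{Linf}
Let $f:\D\to\R$ be measurable, and suppose that for some $L,M\ge0$,
\[
f(z)-f(\z)\le M+L\beta(z,\z),\qquad z,\z\in\D.
\]
Then $d_{\HL}(f)\le L$.
\end{lemma}

\begin{proof}
Put $v(z)=\inf_{\z\in\D}\{f(\z)+L\beta(z,\z)\}$. The hypothesis gives $v\ge f-M$, and the choice $\z=z$ gives $v\le f$. As a finite infimum of $L$-Lipschitz functions, $v$ satisfies $\|v\|_{\HL}\le L$. Take $h=f-v$.
\end{proof}

\noindent The second lemma contains the only integral that we need to estimate.

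\begin{lemma}\label{Lexp}
Let $E=D\cap\D$, where $D$ is a disc with centre in $\D$. Then there is a point $a\in\D$ such that
\[
\frac1{A(E)}\int_E e^{p\beta(a,z)}\,dA(z)\le C(p),\qquad 0<p<2.
\]
\end{lemma}

\begin{proof}
Let $D$ have centre $c$ and radius $r$, where we may assume $r\le2$. Put $a=(1-r/2)c$. Since $|a-c|\le r/2$ and $1-|a|\ge r/2$, the disc of centre $a$ and radius $r/2$ lies in $E$, so $A(E)\ge r^2/4$. For $z\in E$ we have $|z-a|\le3r/2$, and \eqref{cosh} gives
\[
e^{2\beta(a,z)}\le4+\frac{18r}{1-|z|}.
\]
On $E$, the quantity $1-|z|$ ranges over an interval of length at most $2r$. Each circle about the origin meets $D$ in an arc of length at most $2\pi r$. Hence, with $s=p/2<1$, polar coordinates give
\[
\int_E\Bigl(\frac r{1-|z|}\Bigr)^{s}dA(z)\le2r\int_0^{2r}\Bigl(\frac rx\Bigr)^{s}dx\le\frac{4r^2}{1-s}\le\frac{16A(E)}{1-s}.
\]
The lemma follows from the last two estimates.
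\end{proof}

\section{Proofs of Main Results.}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{BHO}, there is a constant $K$ such that
\begin{equation}\label{loc}
|f-f(z)|\le K\quad\text{on }\Delta_z,\qquad z\in\D .
\end{equation}

\noindent(i) We begin with the upper bound. Suppose that $w=e^{f/t}\in B_2$. Fix $z,\z\in\D$ and put $\ell=|1-\bar z\z|$. The numbers $|z-\z|$, $1-|z|$ and $1-|\z|$ are all at most $\ell$. Thus $\Delta_z$ and $\Delta_\z$ lie within distance $C\ell$ of one point of $\partial\D$. Apart from the origin, they are therefore contained in a Carleson square $Q$ with $A(Q)\le C\ell^2$. By \eqref{loc},
\[
e^{(f(z)-f(\z)-2K)/t}A(\Delta_z)A(\Delta_\z)\le\int_Qw\,dA\int_Qw^{-1}dA\le C[w]\,\ell^4 .
\]
Dividing by the two areas and using \eqref{cosh}, we get
\[
e^{(f(z)-f(\z)-2K)/t}\le\frac{C[w]\,|1-\bar z\z|^4}{(1-|z|^2)^2(1-|\z|^2)^2}\le C[w]\,e^{4\beta(z,\z)},
\]
and hence
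\begin{equation}\label{two}
f(z)-f(\z)\le C(f,t)+4t\beta(z,\z),\qquad z,\z\in\D.
\end{equation}
Lemma \ref{Linf} gives $d_{\HL}(f)\le4t$. Thus $d_{\HL}(f)\le4\gamma(f)$.

For the lower bound, let $t>d_{\HL}(f)/2$. We can write $f=v+h$ with $h\in L^\infty(\D)$ and $\|v\|_{\HL}\le pt$ for some $0<p<2$. Given a Carleson square $Q=Q_I$, let $D$ be a disc of radius $8m(I)$ with centre in $Q$, and let $E=D\cap\D$. Then $Q\subset E$ and $A(E)\le64A(Q)$. With the point $a$ of Lemma \ref{Lexp}, we have $|v-v(a)|/t\le p\beta(a,\cdot)$, so for either sign
\[
(e^{\pm f/t})_Q\le64\,C(p)\,e^{\|h\|_\infty/t}\,e^{\pm v(a)/t}.
\]
Multiplying these two estimates shows that $e^{f/t}\in B_2$. Thus $2\gamma(f)\le d_{\HL}(f)$.

\medskip\noindent(ii) In view of (i), it suffices to prove
\begin{equation}\label{comp}
C^{-1}d_{\HL}(f)\le d_{\BMO}(f)\le C\,d_{\HL}(f).
\end{equation}
Let $v$ be a hyperbolic Lipschitz function, and let $E$ and $a$ be as in Lemma \ref{Lexp}. Since $\beta\le e^\beta$, the case $p=1$ of the lemma gives
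\[
\int_E|v-v_E|\,dA\le2\int_E|v-v(a)|\,dA\le C\|v\|_{\HL}\,A(E).
\]
Hence $\|v\|_{\BMO}\le C\|v\|_{\HL}$, which implies the second inequality in \eqref{comp}.

For the first, let $f=u+h$ with $h\in L^\infty(\D)$ and $\|u\|_{\BMO}<\infty$, and put $U(z)=u_{\Delta_z}$. By \eqref{loc}, we have $|f-U|\le K+\|h\|_\infty$ everywhere in $\D$. If $\beta(z,\z)\le1$, the disc $B=\Delta_z^*\subset\D$ contains $\Delta_z$ and $\Delta_\z$ and has area comparable to theirs, so
\[
|U(z)-U(\z)|\le|U(z)-u_B|+|U(\z)-u_B|\le\frac C{A(B)}\int_B|u-u_B|\,dA\le C\|u\|_{\BMO}.
\]
For arbitrary $z,\z\in\D$, cut the geodesic between them into at most $1+\beta(z,\z)$ pieces of hyperbolic length at most one. Summing over the pieces, we obtain
\[
f(z)-f(\z)\le2K+2\|h\|_\infty+C\|u\|_{\BMO}\,(1+\beta(z,\z)).
\]
Lemma \ref{Linf} gives $d_{\HL}(f)\le C\|u\|_{\BMO}$, and taking the infimum over $h$ completes the proof.
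\end{proof}

\noindent Neither constant in (i) can be improved. For $f=\beta(0,\cdot)$ we have $d_{\HL}(f)\le1$, while $\gamma(f)\ge1/2$ because $e^{2f}$ is not integrable. So the lower bound is attained. For $f(z)=\log|1-z|$ we have $\|f\|_{\HL}\le2$ and $|f(x)|/\beta(0,x)\to2$ as $x\to1^-$, whence $d_{\HL}(f)=2$. Moreover, $|1-z|^s\in B_2$ for $0<s<2$. Indeed, this weight is comparable to a constant on $Q_I$ if $\operatorname{dist}(1,Q_I)\ge m(I)$, and otherwise the means of $|1-z|^{\pm s}$ over $Q_I$ are at most $C(s)m(I)^{\pm s}$. Thus $\gamma(f)\le1/2$, and the upper bound is attained.

\begin{proof}[Proof of Corollary \ref{C1}]
Estimate \eqref{two} shows that (i) implies (iv), and Lemma \ref{Linf} shows that (iv) implies (ii). We proved above that $e^{f/t}\in B_2$ for every $t>d_{\HL}(f)/2$, so (ii) implies (i). Finally, (ii) and (iii) are equivalent by \eqref{comp}.
\end{proof}

\section{Applications to Bloch functions.}

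Let $g\in\B$. Applying Corollary \ref{C1} to the functions $\Re(\lambda g)$, we recover Corollary 1.3 of \cite{LiNi}: the weights $e^{\Re(\lambda g)}$, $\lambda\in\C$, all belong to $B_2$ if and only if $g$ satisfies \eqref{sub}. Theorem \ref{T2} therefore provides a function with this property that lies outside the closure of $H^\infty$ in $\B$.

In its proof we use Fatou's theorem that every function in $H^p$, $0<p\le\infty$, has finite non-tangential limits almost everywhere (see Chapter 2 of \cite{Du}). The last step is the classical argument showing that a Bloch function with such limits has Taylor coefficients tending to zero; compare \cite{Po} and \cite{ACP}.

\begin{proof}[Proof of Theorem \ref{T2}]
Write $n_k=2^{k^2}$. Assume $|\z|\le|z|$, and put $\delta=1-|z|$ and $\ell=|1-\bar z\z|$. Since $1-|z|^2\le2\delta$ and $1-|\z|^2\le2\ell$, formula \eqref{cosh} gives $\ell/\delta\le4e^{2\beta(z,\z)}$. Also $|z-\z|\le\ell$ and $|z|^n\le e^{-n\delta}\le1/(n\delta)$, so
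\[
|z^n-\z^n|\le\min\{n\ell,\ 2,\ 2/(n\delta)\}.
\]
In the sum $\sum_k|z^{n_k}-\z^{n_k}|$, the terms with $n_k\le1/\ell$ contribute at most $2$, and those with $n_k\ge1/\delta$ at most $4$. Suppose that $N\ge1$ terms remain. They are consecutive, and comparing the first and last exponents gives
\[
2^{(N-1)^2}\le\ell/\delta\le4e^{2\beta(z,\z)}.
\]
Each of these terms is at most $2$, and \eqref{root} follows.

For any analytic function $F$ on $\D$, Cauchy's estimate gives
\begin{equation}\label{cauchy}
(1-|z|)|F'(z)|\le2\max_{|\z-z|=(1-|z|)/2}|F(\z)-F(z)|.
\end{equation}
On this circle $|\phi_z(\z)|\le1/2$, so \eqref{root} shows that $g\in\B$.

Now let $h\in H^p\cap\B$. By \eqref{cauchy}, we have $(1-r)h'(r\xi)\to0$ as $r\to1^-$ at every $\xi\in\partial\D$ where $h$ has a finite non-tangential limit. These functions of $\xi$ are bounded by $\|h\|_\B$, so they tend to zero in $L^1(m)$ by dominated convergence. Put $r_k=1-1/n_k$. Then
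\begin{align*}
\frac1e\le r_k^{\,n_k-1}&=(1-r_k)\int_{\partial\D}g'(r_k\xi)\,\bar\xi^{\,n_k-1}\,dm(\xi)\\
&\le\|g-h\|_\B+(1-r_k)\int_{\partial\D}|h'(r_k\xi)|\,dm(\xi).
\end{align*}
Letting $k\to\infty$ gives $\|g-h\|_\B\ge1/e$.
\end{proof}

\end{document}
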